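\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\PE}{ParEnd}
\DeclareMathOperator{\SPE}{SParEnd}
\DeclareMathOperator{\tr}{tr}
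\DeclareMathOperator{\disc}{disc}

\title[Isogenies of Hitchin fibers and Torelli theorems]{Isogenies of Hitchin fibers and Torelli theorems for the moduli spaces of parabolic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C34 Secondary: 14D20, 14H70}
\keywords{Parabolic Higgs bundles, Hitchin system, isogeny, Torelli theorem}

\begin{document}

\begin{abstract}
We show that the moduli space of semistable parabolic Higgs bundles, regarded only as a complex analytic space, determines the curve, the parabolic points, the rank and the multiplicities of the flags. The degree and the weights are arbitrary, and the one numerical hypothesis concerns only genus zero and one. This is deduced from a stronger statement: apart from two classical coincidences in rank two, the same data are determined by the isogeny classes of the very general Hitchin fibers. For the latter statement the numerical hypothesis is sharp.
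\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface can be reconstructed from its principally polarized Jacobian, and many moduli spaces of bundles share this property with the Jacobian. See \cite{BG} for Higgs bundles and \cite{GL} for parabolic Higgs bundles of rank two. Biswas, G\'omez and Logares \cite{BGL} treated parabolic Higgs bundles of rank $r\ge2$ with generic weights and non-fixed determinant. Using a construction of Hurtubise \cite{Hu}, they recovered the pointed curve from the moduli space together with its $\CC^*$ action and the class of its determinant line bundle. They need $g\ge4$, or $g=3$ and $r\ge3$, or $g=2$ and $r\ge5$.

Later work removed the extra structures for full flags, generic weights and $g\ge4$. For fixed determinant, Alfaya and G\'omez reduced the problem for Higgs bundles to the one for parabolic bundles \cite{AG1}, which they solved in \cite{AG2}. Alfaya \cite{Al} extended the latter result to non-fixed determinant. For parabolic bundles of rank two in genus one, see \cite{FJ}.

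Here we allow any genus, any flags and any weights, and we use much less than the whole moduli space. A \emph{type} $\fp$ consists of a smooth connected complex projective curve $X$ of genus $g\ge0$, a set $D\subset X$ of $n\ge0$ points, a rank $r\ge2$, and, for each $p\in D$, a partition of $r$ into at least two parts, the multiplicities of the flag. Let $m(p)$ be the largest part. We call $\fp$ \emph{admissible} if
\begin{equation}\label{adm}
\ell\,:=\,r(2g-2)+\sum_{p\in D}(r-m(p))\,>\,g .
\end{equation}
This always holds if $g\ge2$. In genus one, and for full flags in genus zero, it fails only when the general spectral curves have no moduli.

We call $\fp$ \emph{exceptional} if $r=2$ and $(g,n)$ is $(2,0)$ or $(1,2)$. Then the canonical pencil, respectively $|D|$, makes $X$ a double cover of $\PP^1$. Let $\overline\fp$ be the rank two type on $\PP^1$ whose parabolic points are the branch points and the image of $D$. For every other type put $\overline\fp=\fp$.

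For a general point $b$ of the trace-free Hitchin base $B$, let $C_b$ be the normalized spectral curve and $P_b$ the Prym variety of $C_b\to X$. Objects attached to a second type $\fp'$ carry a prime. Our results are the following.

\begin{thm}[Main Theorem]\label{thmI}
Let $\fp$ and $\fp'$ be admissible types. There are countable unions of proper closed subvarieties $\Sigma\subset B$ and $\Sigma'\subset B'$, depending on the two types, such that the following are equivalent:
\begin{enumerate}
\item $P_b$ is isogenous to $P'_{b'}$ for some $b\notin\Sigma$ and $b'\notin\Sigma'$;
\item $\overline\fp\cong\overline{\fp'}$.
\end{enumerate}
If the Jacobians $J(C_b)$ and $J(C'_{b'})$ are isogenous for some $b\notin\Sigma$ and $b'\notin\Sigma'$, then {\rm(2)} holds and $g=g'$.
\end{thm}

The isogenies are not required to respect polarizations.

\begin{thm}\label{thmM}
Let $\cM$ and $\cM'$ be moduli spaces of semistable parabolic Higgs bundles of admissible types $\fp$ and $\fp'$, with arbitrary degrees and weights. If $\cM$ and $\cM'$ are biholomorphic, then $r=r'$ and there is an isomorphism $(X,D)\cong(X',D')$ preserving the partitions. It suffices that the preimages of some non-empty analytic open subsets of the two Hitchin bases be biholomorphic. For the moduli spaces with fixed determinant, the same hypothesis gives $\overline\fp\cong\overline{\fp'}$.
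\end{thm}

Theorem \ref{thmI} becomes false if $\ell=g$ is allowed, both in genus one and in genus zero (Remark \ref{sharp}). We make no claim about Theorem \ref{thmM} for $\ell\le g$.

The proof has three steps. A family of isogenies must match the tautological one-forms of the spectral curves, up to scale. The area of this form is a proper function on $B$, so the resulting correspondence between $B$ and $B'$ is finite; we show that it is unramified, hence the graph of an isomorphism. Finally the type is read off from the discriminant.

The area function is the special K\"ahler potential of \cite{BH,Hi}. The idea of finding $X$ in the discriminant by projective duality comes from \cite{HR,BGM,AG2}. The relation of the exceptional types to $\PP^1$ is well known, see \cite{GP,FL}. For isogenies of very general Jacobians and classical Prym varieties, studied by other methods, see \cite{BP,LM}.

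\section{Preliminaries}

Fix a type $\fp$, and let $K$ be the canonical bundle of $X$. A \emph{parabolic bundle} is a vector bundle $E$ of rank $r$ with, at each $p\in D$, a weighted filtration
$$
E=E^0\supset E^1\supset\cdots\supset E^\sigma=E(-p)
$$
whose quotients have the prescribed lengths $m_1,\dots,m_\sigma$, in a fixed order. The sheaf $\PE(E)$ consists of the endomorphisms preserving each $E^j$, and $\SPE(E)$ of those sending each $E^{j-1}$ to $E^j$. The trace identifies $\PE(E)$ with the dual of $\SPE(E)(D)$. A \emph{Higgs field} is a section $\Phi$ of $\SPE(E)\otimes K(D)$.

Let $\cM$ be the moduli space of semistable pairs $(E,\Phi)$ of given degree and weights \cite{Yo}, with its reduced structure. Fixing the determinant means fixing $\det E$ and imposing $\tr\Phi=0$. A pair with no proper invariant subbundle is stable for all weights.

Let $\mu(p)=(\mu_1\ge\dots\ge\mu_{m(p)})$ be the partition conjugate to $(m_j)$, so that $\mu_1\ge2$. Let $\psi_p$ be the convex function on $[0,r]$ that interpolates linearly the values $\psi_p(\mu_1+\dots+\mu_l)=l$ for $0\le l\le m(p)$. For $1\le i\le r$ put
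$$
\gamma_i(p)=\lceil\psi_p(i)\rceil=\lfloor\psi_p(i-1)\rfloor+1,\qquad
L_i=K^i\Big(\sum_{p\in D}(i-\gamma_i(p))p\Big),\qquad V_i=H^0(L_i).
$$
The $\gamma_i(p)$ determine $\mu(p)$. We have $L_1=K$ and $\deg L_r=\ell$. If $\fp$ is admissible, then $L_r$ is base point free and $\dim V_r=\ell+1-g\ge2$. Moreover $L_r$ is then very ample unless $(g,\ell)$ is $(1,2)$ or $(2,4)$. Set
$$
\cL=\bigoplus_{i=1}^rL_i,\qquad \cU=\bigoplus_{i=1}^rV_i,\qquad B=\bigoplus_{i=2}^rV_i,
$$
and identify $b=(s_1,\dots,s_r)\in\cU$ with $F_b(y)=y^r+s_1y^{r-1}+\dots+s_r$. The characteristic polynomial of a local Higgs field is a local section of $\cL$ \cite{BK,SWW}. The resulting \emph{Hitchin map} $H:\cM\to\cU$ is proper \cite{Yo}.

In a local coordinate $x$ centered at $p\in D$ we write one-forms as $y\,dx/x$; away from $D$ we write them as $y\,dx$. Consider a monic polynomial with coefficients in the $H^0(K^i(iD))$, and let $\nu_1\le\dots\le\nu_r$ be the $x$-adic valuations of its roots at $p$. By the Newton polygon, it belongs to $\cU$ if and only if
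\begin{equation}\label{newton}
\nu_1+\dots+\nu_i\,\ge\,\psi_p(i)\qquad\text{for all $i$ and $p$.}
\end{equation}
The slopes of $\psi_p$ are at most $1$, so adding a holomorphic one-form to all the roots preserves \eqref{newton}. These translations identify $\cU$ with $V_1\times B$. Multiplying the roots by a scalar gives the $\CC^*$ action, of weight $i$ on $V_i$. Its generating vector field is denoted by $\Eu$.

\section{The Hitchin system}

From now on $\fp$ is admissible. Suppose that $F_b$ is squarefree, and let $\pi:C_b\to X$ be the normalization of the spectral curve $F_b=0$. If $C_b$ is disconnected, its genus means the sum of the genera of its components. The tautological one-form $\lambda$ on $C_b$ is holomorphic, because $\nu_1>0$.

For a meromorphic section $v=(v_i)$ of $\cL$ put
$$
v(y)=\sum_i v_iy^{r-i},\qquad \omega_v=-\frac{v(\lambda)}{\partial_yF_b(\lambda)} .
$$
If $v\in\cU$, then $\omega_v$ is the derivative of $\lambda$ in the direction $v$, the point of $X$ being kept fixed. Every meromorphic one-form $\eta$ on $C_b$ is $\omega_v$ for a unique $v$, namely
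\begin{equation}\label{lagrange}
v(y)=-\sum_j\eta_j\prod_{k\ne j}(y-\lambda_k),
\end{equation}
where the indices label the sheets. We use this to compare $\cL$ with $\pi_*K_{C_b}$.

\begin{lem}\label{forms}
{\rm(1)} If $F_b$ is squarefree, then $\pi_*K_{C_b}\subset\cL$.

{\rm(2)} If moreover $b$ is a general point of an irreducible subvariety $W\subset\cU$, then $\omega_v$ is holomorphic for all $v\in T_bW$.
\end{lem}

\begin{proof}
(1) Let $\eta$ be holomorphic above a point of $X$. Away from $D$, the $\eta_j$ have valuation $>-1$ and the $\lambda_k$ have valuation $\ge0$, so the $v_i$ in \eqref{lagrange} are regular. At $p\in D$, the $\eta_j$ have positive valuation in the frame $dx/x$. By \eqref{newton}, the valuation of $v_i$ is an integer $>\psi_p(i-1)$, hence at least $\gamma_i(p)$.

(2) Over a dense open subset of $W$ the curves $C_b$ form a smooth family, in which the reduced preimage of $D$ is \'etale over the base. Near this preimage we can write $x=u^e$, where $u$ is a coordinate along the fibers, and $y$ is divisible by $u$. Hence
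\begin{equation}\label{local}
\omega_v=e\,\partial_vy\,\frac{du}{u}\quad\text{over }D,\qquad
\omega_v=\partial_vy\,dx-\partial_vx\,dy\quad\text{elsewhere},
\end{equation}
where $\partial_v$ is taken at a fixed value of the fiber coordinate. Both expressions are holomorphic.
\end{proof}

For $g\ge2$ the next two propositions are due to Su, Wang and Wen \cite{SWW}, who extended \cite{BNR}. We give proofs that work in every genus.

\begin{prop}\label{generic}
There is a dense Zariski open subset $\cU^\circ\subset\cU$, invariant under translations and $\CC^*$, over which the $C_b$ form a smooth family of connected curves with the following properties.
\begin{enumerate}
\item $\pi_*K_{C_b}=\cL$. In particular $C_b$ has genus $\dim\cU$, and $H^1(L_i)=0$ for $i\ge2$.
\item The ramification indices over $p\in D$ are the parts of $\mu(p)$, and $y$ is a local coordinate at each point over $p$.
\end{enumerate}
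\end{prop}

\begin{proof}
A general $s_r$ has a simple zero outside $D$, so $y^r+s_r$ is irreducible. Hence the general $F_b$ is irreducible. This is the only use of admissibility in this proof.

By Lemma \ref{forms} with $W=\cU$, the inclusion $\pi_*K_{C_b}\subset\cL$ is bijective on $H^0$. Its cokernel is torsion, so it is surjective on $H^1$. As $h^1(K_{C_b})=1=h^1(L_1)$, it is bijective on $H^1$ too. So the cokernel is zero, and (1) follows.

If $y$ is divisible by $u^2$ in the family near a point over $p$, then \eqref{local} makes that point a base point of $K_{C_b}$, which is impossible in positive genus. Thus $y$ is a local coordinate. The Newton polygon of $F_b$ is therefore the function $\widetilde\psi$ attached to the partition of $r$ into ramification indices. Let $\widetilde\gamma_i=\lceil\widetilde\psi(i)\rceil$. By \eqref{newton}, $\widetilde\gamma_i\ge\gamma_i$. The proof of Lemma \ref{forms}(1) shows that $v_i$ has valuation at least $\widetilde\gamma_i$ for every local section $v$ of $\pi_*K_{C_b}=\cL$. So $\widetilde\gamma_i=\gamma_i$.
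\end{proof}

Put $Q_i(y)=y^i+s_1y^{i-1}+\dots+s_i$. By Euler's formula, the $Q_{i-1}(y)$ form the basis dual to the $y^{r-i}/\partial_yF_b$ under the trace. Let $\cA_b$ be the lattice of functions on $C_b$ dual to $\cL$ for the trace pairing with values in $K$. It has the local basis
\begin{equation}\label{basis}
x^{1-\gamma_i(p)}Q_{i-1}(y)\quad\text{at }p\in D,\qquad Q_{i-1}(y)\quad\text{elsewhere}\qquad(1\le i\le r).
\end{equation}
For $b\in\cU^\circ$, duality and Proposition \ref{generic}(1) give $\cA_b=\pi_*\cO_{C_b}$.

\begin{prop}\label{fibers}
Over $\cU^\circ$, the space $\cM$ is a component of the relative Picard variety of the curves $C_b$. If the determinant is fixed, the Hitchin map is smooth over $B^\circ:=B\cap\cU^\circ$, and its fibers there are finite unions of translates of $P_b$.
\end{prop}

\begin{proof}
Let $H(E,\Phi)=b\in\cU^\circ$, and write $\Phi=\theta\,dx/x$ near $p$. For a local section $\xi$ of $\SPE(E)$, the derivative of $s_i$ in the direction $\xi$ is $-\tr(Q_{i-1}(\theta)\xi)$, and it is divisible by $x^{\gamma_i}$. By trace duality, $x^{1-\gamma_i}Q_{i-1}(\theta)$ lies in $\PE(E)$. So $E$ and all the $E^j$ are direct images of line bundles on $C_b$.

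Since $yE^{j-1}\subset E^j$, one passes from $E^{j-1}$ to $E^j$ by twisting down by $m_j$ distinct points over $p$. In total the $l$-th point is used $\mu_l$ times. Thus the possible filtrations correspond to matrices of zeros and ones with row sums $m_j$ and column sums $\mu_l$. There is exactly one, as the partitions are conjugate. All the resulting pairs are stable, and both constructions work in families over a reduced base. Fixing the determinant amounts to fixing the norm of the line bundle.
\end{proof}

Let $\HH$ be the polarized variation of Hodge structure on $B^\circ$ with fibers
$$
\ker\big(\pi_*:H^1(C_b,\QQ)\to H^1(X,\QQ)\big)\cong H^1(P_b,\QQ).
$$
Let $\cF$ be its $(1,0)$ part and $\nabla$ the Gauss--Manin connection. Since $\pi_*\omega_v=-v_1$, the form $\lambda$ is a section of $\cF$, and $v\mapsto\nabla_v\lambda=\omega_v$ is an isomorphism $TB^\circ\to\cF$ sending $\Eu$ to $\lambda$. Let $\theta_v:\cF\to(\HH\otimes\cO)/\cF$ be the linear map induced by $\nabla_v$. The next lemma says that $\HH$ determines $\lambda$ up to scale. For $D=\emptyset$, compare the study of the Kodaira--Spencer map in \cite{Ba}.

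\begin{lem}\label{kernel}
At a general point $b\in B^\circ$, we have $\bigcap_v\ker\theta_v=\CC\lambda$.
\end{lem}

\begin{proof}
Clearly $\theta_v\lambda=0$. Flatness gives the symmetry $\theta_{v'}\omega_v=\theta_v\omega_{v'}$ of Donagi and Markman \cite{DM}. So we must show that $\theta_v=0$ implies $\omega_v\in\CC\lambda$.

As $b$ is general, such a $v$ is tangent to an arc along which the Hodge structure is constant. By the classical Torelli theorem, the curves along the arc can be identified with $C=C_b$. We get maps $\pi_t:C\to X$ and forms $\lambda_t$. The derivative of $\pi_t$ is a section of $\pi_t^*K^{-1}$. It vanishes on the part $R_t$ of the ramification divisor lying over $D$, because the ramification indices there are constant. Since $\pi_t^*K(R_t)$ has degree $\ell>0$, this derivative is zero. So $\pi_t=\pi$, and all the $\lambda_t$ are trace-free sections of $\pi^*K(R_0)$.

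The divisor $Z$ of the section $\lambda$ of this line bundle lies over the $\ell$ simple zeros of $s_r$. For $v'\in\cU$, the form $\omega_{v'}$ vanishes on $Z$ if and only if $v'_r\in\CC s_r$. Hence $h^0(K_C(-Z))=\dim\cU-\dim V_r+1$, and Riemann--Roch gives $h^0(\cO(Z))=g+1$. Therefore
$$
H^0(\pi^*K(R_0))=\CC\lambda\oplus\pi^*H^0(K),
$$
and $\lambda_t\in\CC\lambda$.
\end{proof}

\begin{rmk}\label{exc}
If $\fp$ is exceptional, pulling back quadratic differentials identifies the base of $\overline\fp$ with $B$: both have dimension $3$ if $g=2$, and $2$ if $g=1$. The curve $C_b$ is a double cover of the spectral curve of $\overline\fp$. Pullback therefore identifies the pairs $(\HH,\lambda)$ of the two types.
\end{rmk}

A few types of higher rank need separate treatment. We call an admissible type with $r\ge3$ \emph{special} if $L_r$ is not very ample or $V_{r-1}=0$.

\begin{lem}\label{special}
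A special type is either the rank four type on $\PP^1$ with five points of multiplicities $(2,2)$, or it belongs to one of six families indexed by $(\ep,k)$:
$$
\begin{array}{c|c||c|c}
(\ep,k)&\mu\text{ over }z=\infty&(\ep,k)&\mu\text{ at }z=\infty\\ \hline
(1,2)&(2,1,\dots,1)&(2,2)&(2,1,\dots,1)\\
(1,3)&(3,1,\dots,1)&(2,4)&(4,2,\dots,2)\\
(1,4)&(2,2,1,\dots,1)&(2,6)&(3,3,2,\dots,2)
\end{array}
$$
Here $r\ge k$, and there are distinct $z_1,\dots,z_N\in\CC$, with $N=4$ if $k=2$ and $N=3$ otherwise. Let $\widetilde X$ be the genus one curve $w^2=\prod(z-z_j)$. If $\ep=1$, then $X=\widetilde X$ and $D$ is the set of poles of $z$. If $\ep=2$, then $r$ is even, $X$ is the $z$-line, $D=\{z_1,\dots,z_N,\infty\}$, and $\mu(z_j)=(2,\dots,2)$.
\end{lem}

\begin{proof}
If $L_r$ is not very ample, then $g=1$ and $\sum_p\sum_l(\mu_l(p)-1)=\ell=2$. This gives the left half of the table.

If $V_{r-1}=0$, then $g=0$, and $\deg L_{r-1}=-1$ by Proposition \ref{generic}. Let $D_2$ be the set of points where all parts of $\mu$ are at least $2$. Then $\ell-\deg L_{r-1}=|D_2|-2$, so $|D_2|=\ell+3\ge4$. At these points $i-\gamma_i\ge\lfloor i/2\rfloor$. Hence
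$$
-1\,\ge\,-2(r-1)+|D_2|\,\lfloor(r-1)/2\rfloor ,
$$
and $r$ is even. If $|D_2|\ge5$, this forces $r=4$ and equality, which gives the five-point type. Otherwise $\sum_p(r-m(p))=2r+1$, and each of the four points of $D_2$ contributes at least $r/2$. This gives the right half of the table.
\end{proof}

In the six families, use $dz/w$ to trivialize differentials. Then $V_i=0$ unless $\ep$ divides $i$, in which case $V_i=\CC$ for $i<k$ and $V_i=\CC\oplus\CC z$ for $i\ge k$. With $Y=y^\ep$ and $\rho=r/\ep$, the members of $B$ are
\begin{equation}\label{pencil}
F_b=F_0(Y)+zF_1(Y),\qquad F_0\text{ monic of degree }\rho,\quad \deg F_1\le(r-k)/\ep,
\end{equation}
where $F_0$ has no term in $Y^{\rho-1}$ if $\ep=1$. When $F_0$ and $F_1$ are coprime, eliminating $z$ shows that $C_b$ is the double cover of the $Y$-line given by the square root of
\begin{equation}\label{hyper}
Y^{\ep-1}F_1^{4-N}\prod_{j=1}^N(F_0+z_jF_1).
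\end{equation}
We call the type \emph{minimal} if $k=r$. Then $F_1$ is a constant $\beta$, and $(\ep,r)$ is $(1,3)$, $(1,4)$, $(2,4)$ or $(2,6)$.

\section{Rigidity of the periods}

\begin{defn}
A \emph{period cone} consists of a vector space $B$, a diagonalizable linear vector field $\Eu$ on it, a polarized rational variation of Hodge structure $\HH$ coming from an abelian scheme over a dense Zariski open subset $B^\circ$, and an algebraic section $\lambda$ of its $(1,0)$ part $\cF$. The eigenvalues of $\Eu$, called \emph{weights}, must be rational and greater than $1$. We also require:
\begin{itemize}
\item[(C1)] $v\mapsto\nabla_v\lambda$ is an isomorphism $TB^\circ\to\cF$, and $\nabla_\Eu\lambda=\lambda$.
\item[(C2)] The Hodge norm $\|\lambda\|$ extends to a continuous proper function on $B$.
\item[(C3)] The monodromy around each prime divisor $W\subset B$ is unipotent. Near a general point of $W$, there is a system of holomorphic coordinates on $B$ consisting of periods of $\lambda$ over cycles invariant under this monodromy.
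\end{itemize}
The \emph{discriminant} $\Delta$ is the union of the prime divisors near every point of which the metric $v\mapsto\|\nabla_v\lambda\|$ is unbounded with respect to a Euclidean metric.
\end{defn}

Sections $\lambda$ as in (C1) are called abstract Seiberg--Witten differentials in \cite{Be}.

\begin{thm}\label{rigid}
Let $B$ and $B'$ be period cones. Let $T$ be a smooth irreducible variety with morphisms $q:T\to B^\circ$ and $q':T\to B'^\circ$, where $q$ is dominant. Suppose that $\varphi:q^*\HH\to q'^*\HH'$ is an isomorphism of rational variations of Hodge structure with $\varphi(q^*\lambda)=q'^*\lambda'$. Then $q'=f\circ q$ for an isomorphism of varieties $f:B\to B'$ such that $f_*\Eu=\Eu'$ and $f(\Delta)=\Delta'$.
\end{thm}

\begin{proof}
By (C1), $\dim B=\dim B'$, and $dq$ and $dq'$ have the same kernel. So the closure $\Gamma\subset B\times B'$ of the image of $T$ has dimension $\dim B$ and dominates both factors. Replacing $T$ by a subvariety, we may assume that $T\to\Gamma$ is generically finite and dominant.

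The composite of $\varphi$ with its adjoint is flat, so its eigenvalues are constant. Hence the two Hodge norms on $T$ bound each other up to constant factors. By (C2), both projections of $\Gamma$ are proper. As $\Gamma$ is affine, they are finite.

Let $\widetilde T$ be the normalization of $\Gamma$ in the function field of $T$. The maps $q,q'$ extend to finite maps on $\widetilde T$. Let $t$ be a general point of a prime divisor of $\widetilde T$. Then $q(t)$ and $q'(t)$ are general points of prime divisors. In suitable local coordinates, $q$ is
$$
(t_1,t_2,\dots)\longmapsto(t_1^e,t_2,\dots),
$$
and $\varphi$ is defined for $t_1\ne0$. Choose coordinates at $q'(t)$ as in (C3). Their pullbacks are periods of $\lambda$ over cycles fixed by the $e$-th power of the local monodromy at $q(t)$. That monodromy is unipotent, so it fixes these cycles itself. Thus, near $t$, the map $q'$ factors holomorphically through $q$.

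It follows that the normalization of $\Gamma$ is unramified over $B$ in codimension one. By purity of the branch locus it is a connected finite \'etale cover of $B$, so it equals $B$. By symmetry it also equals $B'$. This defines $f$. Since (C1) characterizes $\Eu$, we have $f_*\Eu=\Eu'$. The comparison of the Hodge norms gives $f(\Delta)=\Delta'$.
\end{proof}

\begin{lem}\label{nofixed}
In a period cone, no non-zero vector of $\HH$ has a finite monodromy orbit.
\end{lem}

\begin{proof}
The group $\pi_1(B^\circ)$ acts through a finite quotient on the space of such vectors. It is generated by loops around divisors, which act unipotently. So the vectors are invariant. By the theorem of the fixed part \cite{De}, an invariant vector $\delta$ has constant Hodge norm. By (C2), the function $a=\langle\delta,\lambda\rangle$ is locally bounded, so it extends holomorphically to $B$. It satisfies $\Eu a=a$, and all weights exceed $1$, so $a=0$. By (C1), the rational vector $\delta$ is orthogonal to $\cF$, hence zero.
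\end{proof}

The following proposition is proved in Section \ref{codim}.

\begin{prop}\label{cone}
Let $\fp$ be admissible and not exceptional.
\begin{enumerate}
\item If $\fp$ is not minimal, the Hitchin base $B$ is a period cone. If $\fp$ is minimal, the double cover of $B$ given by $\beta=\tau^2$ is a period cone, and $\{\tau=0\}\not\subset\Delta$.
\item Let $b$ be a general point of a prime divisor $W\subset B$, other than $\{\beta=0\}$ in the minimal case. Then $F_b$ is squarefree, and the following are equivalent: $W$ (or its preimage in the double cover) lies in $\Delta$; some $\omega_v$ with $v\in B$ has a pole; the genus of $C_b$ is less than $\dim\cU$.
\item When these conditions hold, $T_bW=\{v\in B:\omega_v\text{ is holomorphic}\}$. Moreover there is $x\in X$ such that $T_bW\supset\{v\in V_r:v(x)=0\}$, and either $x\in D$ or the spectral curve is singular over $x$.
\end{enumerate}
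\end{prop}

Note that at an ordinary node $(x,y)$ of the spectral curve with $x\notin D$, the residue of $\omega_v$ on either branch is a non-zero multiple of $v(x,y)$. As $L_r$ is base point free, such a node implies the conditions in (2), and then
\begin{equation}\label{node}
T_bW=\{v\in B: v(x,y)=0\}.
\end{equation}

\section{Proof of the Theorems}

\begin{prop}\label{recover}
Let $\fp$ and $\fp'$ be admissible and not exceptional. Suppose that $f$ is an isomorphism between the varieties underlying their period cones, with $f_*\Eu=\Eu'$ and $f(\Delta)=\Delta'$. Then $\fp\cong\fp'$.
\end{prop}

\begin{proof}
The two cones have the same weights, and the components of $f$ are weighted homogeneous polynomials. For the four minimal cases the weights are
$$
(3/2,2,3),\qquad(2,2,3,4),\qquad(2,2,4),\qquad(2,3,4,6).
$$
In all other cases the largest weight is $r$, with multiplicity at least two. So either both types are minimal, with the same $(\ep,r)$, or neither is.

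In Cases 1--4 neither type is minimal. Then $r=r'$ and $\dim V_i=\dim V'_i$ for $i\ge2$. Also there is a linear isomorphism $A:V_r\to V'_r$ with
$$
f(b+v)=f(b)+Av\qquad(v\in V_r).
$$
If $W$ is a component of $\Delta$ and $V_r\not\subset T_bW$ for general $b\in W$, we call $b\mapsto T_bW\cap V_r$ its \emph{Gauss map}. It takes values in the space $\PP(V_r^*)$ of hyperplanes of $V_r$. By Proposition \ref{cone}(3), these values lie on the image of $X$. The Gauss maps of the two types correspond under $f$ and $A$.

\smallskip
\emph{Case 1: $r=2$.} Here $f=A$, and $L_2$ embeds $X$ in $\PP(V_2^*)$. The genus of $C_b$ drops exactly when the section $s_2$ of $L_2$ has a multiple zero or vanishes at a point of $D$. So $\Delta$ consists of the hyperplanes $\{s_2(p)=0\}$ for $p\in D$ and, if $\dim V_2>2$, the cone over the dual variety of $X$. If $\dim V_2=2$, then $X=\PP(V_2^*)$; otherwise $X$ is recovered by biduality. The hyperplanes then give $D$.

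\smallskip
\emph{Case 2: $r\ge3$ and one of the types, say $\fp$, is not special.} Then $V'_{r-1}\ne0$, so $\fp'$ is either not special or special with $\ep=1$. The image $X''$ of $X'$ in $\PP(V_r'^*)$ is accordingly $X'$ or the $z$-line. Trivialize the canonical bundles by rational one-forms, using $dz/w$ in the special case. Then $F_b$ and $F'_{b'}$ have coefficients in $\CC(X)$ and $\CC(X'')$. Below, $x$ ranges over a sufficiently small dense Zariski open subset of $X$.

Let $I$ be the set of $(b,x,y)$ such that $F_b=\partial_xF_b=\partial_yF_b=0$ at $(x,y)$. These three conditions on $b\in B$ are affine linear and independent, since $L_r$ is very ample and $V_{r-1}\ne0$. So $I$ is irreducible of dimension $\dim B-1$.

We claim that the general point of $I$ is an ordinary node. Take $0\ne s\in V_{r-1}$. Let $\eta(x)$ be a local branch of critical points of $y^r+s(x)y$, with critical value $c=\frac{r-1}{r}s\eta$. It suffices to find $v\in V_r$ such that $c+v$ has a zero of order exactly two at a general $x$. If $\dim V_r\ge3$, this is possible because $V_r$ generates the $2$-jets at $x$. If $\dim V_r=2$, then $g=0$. In that case $c\notin V_r$, since otherwise $\eta$ would be a rational one-form on $\PP^1$, and it would be holomorphic because $r\eta^{r-1}=-s$ has poles of order less than $r-1$. So the Wronskian of $\CC c\oplus V_r$ is non-zero, which again gives $v$. This proves the claim.

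The image of $I$ in $B$ is therefore dense in a component of $\Delta$. By \eqref{node}, its Gauss map sends $b$ to $x$. Hence $A$ induces an isomorphism $X\cong X''$, by which we identify these curves, and $A$ is multiplication by a rational function $u$.

By Proposition \ref{cone}(3) for $\fp'$, zero is a critical value of $F'_{f(b)}(x,\cdot)$ for general $(b,x,y)\in I$, and so for all points of $I$. Translating by $V_r$, we obtain for all $b\in B$:
\begin{equation}\label{crit}
\text{if $c$ is a critical value of $F_b(x,\cdot)$, then $u(x)c$ is one of $F'_{f(b)}(x,\cdot)$.}
\end{equation}
Fix $x$, choose $t$ with $t^r=u(x)$, and put
$$
G_b(y)=F_b(x,y),\qquad G'_b(y)=t^{-r}F'_{f(b)}(x,ty).
$$
By \eqref{crit}, every critical value of $G_b$ is a critical value of $G'_b$. Homogeneity gives $f(s)\in V'_{r-1}$, so $G_s=y^r+ay$ with $a\ne0$, and $G'_s=y^r+a'y$. Comparing critical values gives $a'^r=a^r$. After multiplying $t$ by an $r$-th root of unity, we have $a'=a$.

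The polynomial $y^r+ay$ has $r-1$ distinct critical values. Near it, the critical values are local coordinates on the monic polynomials of degree $r$ with no term in $y^{r-1}$: the Jacobian is the Vandermonde determinant of the critical points (cf.\ \cite{Lo}). So $G'_b=G_b$ for $b$ near $s$, and hence for all $b$. That is,
$$
f(b)_i(x)=t^is_i(x)\qquad(2\le i\le r).
$$
The cases $i=r-1$ and $i=r$ show that $t$ is a rational function of $x$. Consequently $F_b$ and $F'_{f(b)}$ define the same extension of $\CC(X)$.

If $\fp'$ were special, then $C_b$ would be rational by \eqref{pencil}, which it is not. So $X''=X'$, and $C_b\cong C'_{f(b)}$ as covers of $X$. A given point outside $D$ is not a branch point of the general $C_b$, since $L_r$ is base point free. By Proposition \ref{generic}(2), we get $D=D'$ and $\mu=\mu'$.

\smallskip
In the remaining cases both types are special. The weights show that they belong to the same entry of Lemma \ref{special}. In the six families it suffices to show that $\{z_j\}$ and $\{z'_j\}$ differ by an affine transformation.

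\smallskip
\emph{Case 3: the five-point type.} Let $D$ be the zero set of a quintic $Q(z)$. Then $s_2=a\,dz^2/Q$ and $s_4=c\,dz^4/Q^2$, with $\deg a\le1$ and $\deg c\le2$. The curve $C_b$ is the double cover of the conic $Y^2+aY+c=0$ branched over $YQ=0$. Its genus can drop only on the divisors
$$
\disc(a^2-4c)=0,\qquad\disc(c)=0,\qquad c(p)=0,\qquad a(p)^2=4c(p)\qquad(p\in D).
$$
It does drop on those of the last three kinds, where two branch points merge. The Gauss maps of the first two divisors are evaluation at the double root, so they dominate $X$. The others are constant with value $p$. Thus $A$ identifies $(X,D)$ with $(X',D')$.

\smallskip
\emph{Case 4: the six families, with $k<r$.} By \eqref{hyper}, each component of $\Delta$ is defined by one of the following polynomials:
\begin{itemize}
\item[(i)] the resultant of $F_0$ and $F_1$;
\item[(ii)] an irreducible factor of $\disc(F_0+z_jF_1)$ or, if $\ep=2$, the value $(F_0+z_jF_1)(0)$;
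\item[(iii)] the leading coefficient, the constant term or the discriminant of $F_1$.
\end{itemize}
The resultant is irreducible: the pairs with a marked common root form an irreducible variety, and for general $F_0$ the resultant is a product of distinct linear forms in $F_1$. A general common root gives a node outside $D$, so the divisor (i) lies in $\Delta$. So do the divisors (ii), on which \eqref{hyper} acquires a multiple root.

Now restrict these polynomials to $V_r$, where $F_0=Y^\rho+\alpha$ and $F_1=\beta$. Up to constants, (i) gives $\beta^\rho$, (ii) gives powers of $\alpha+z_j\beta$ with exponents between $1$ and $\rho-1$, and (iii) gives $0$ or $\beta$. Since $\rho\ge2$, the line $\beta=0$ is the only one that occurs with exponent $\rho$. Hence $A$ preserves it, and $A$ matches the lines $\alpha+z_j\beta=0$ with their counterparts. This gives the affine transformation.

\smallskip
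\emph{Case 5: the minimal types.} Write $F_0(y^\ep)=G(y)+\alpha$ with $G(0)=0$. The coordinate $\alpha$ is the only one of top weight. So $f$ induces an isomorphism of the spaces of pairs $(G,\tau)$, and it is affine on the $\alpha$-lines. By \eqref{hyper}, the intersection of $\Delta$ with the line over $(G,\tau)$ is
\begin{equation}\label{sumset}
\{-c-z_j\tau^2\;:\;c\text{ a critical value of }G,\ j=1,2,3\}.
\end{equation}
The $\tau$-axis is mapped into the subspace of weight $r/2$. This subspace is the $\tau$-axis if $r\ne4$. If $r=4$, it is the plane where $G=y^4+ay^2$. For $a\ne0$ this polynomial has two critical values, so \eqref{sumset} has two elements if $\tau=0$ and at least four otherwise. On the punctured $\tau$-axis it has three. So in every case the $\tau$-axes correspond, and \eqref{sumset} gives the affine transformation.
\end{proof}

\subsection{Proof of Theorem \ref{thmI}}

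The triples consisting of $b\in B^\circ$, $b'\in B'^\circ$ and an isogeny between $P_b$ and $P'_{b'}$ are parametrized by countably many irreducible varieties, the components of an open subscheme of a relative Hom scheme. The same holds for the Jacobians. Let $\Sigma$ be the union of $B\setminus B^\circ$ and the closures of the images of all those varieties that do not dominate $B$. Define $\Sigma'$ in the same way. By Remark \ref{exc}, (2) implies (1).

Suppose that we have an isogeny of either kind with $b\notin\Sigma$ and $b'\notin\Sigma'$. Then there is a family of such isogenies over a smooth irreducible variety $T$, with dominant maps $q:T\to B^\circ$ and $q':T\to B'^\circ$. For Jacobians it induces an isomorphism
$$
\varphi:H^1(X,\QQ)\oplus q^*\HH\too H^1(X',\QQ)\oplus q'^*\HH' .
$$
The images of $\pi_1(T)$ in $\pi_1(B^\circ)$ and $\pi_1(B'^\circ)$ have finite index. By Lemma \ref{nofixed}, applied through Proposition \ref{cone} and Remark \ref{exc}, the self-dual local systems $q^*\HH$ and $q'^*\HH'$ have no non-zero constant subsystem or quotient. So $\varphi$ respects the two decompositions, and $g=g'$. Thus in both cases we have an isomorphism of variations $\varphi:q^*\HH\to q'^*\HH'$.

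By Lemma \ref{kernel}, after shrinking $T$ we have $\varphi(q^*\lambda)=\kappa\,q'^*\lambda'$ for an invertible regular function $\kappa$. Replace $q'$ by $\kappa\cdot q'$, using the $\CC^*$ action. This leaves the family of curves unchanged and makes $\kappa=1$.

By Remark \ref{exc}, we may replace the types by $\overline\fp$ and $\overline{\fp'}$. For minimal types, we replace $T$ by a finite cover so that $q$ and $q'$ lift to the period cones. Theorem \ref{rigid} and Proposition \ref{recover} now give $\overline\fp\cong\overline{\fp'}$. \qed

\subsection{Proof of Theorem \ref{thmM}}

Let $\Psi:H^{-1}(\Omega)\to H'^{-1}(\Omega')$ be a biholomorphism, where $\Omega$ and $\Omega'$ are non-empty open subsets of the Hitchin bases. The connected components of the Hitchin fibers are the maximal compact connected analytic subsets, so $\Psi$ preserves them.

Choose a holomorphic section of $H$ over a small ball in $\Omega\cap\cU^\circ$, and compose it with $H'\circ\Psi$. The resulting map to $\Omega'$ has finite fibers. By symmetry the two bases have the same dimension, so this map is open. By Baire's theorem and Proposition \ref{fibers}, we get $J(C_b)\cong J(C'_{b'})$ for some $b\notin\Sigma$ and $b'\notin\Sigma'$. With fixed determinant, the same argument gives $P_b\cong P'_{b'}$. Theorem \ref{thmI} now proves the statement for fixed determinant. For non-fixed determinant it gives $\overline\fp\cong\overline{\fp'}$ and $g=g'$, and so $\fp\cong\fp'$ unless both types have $(g,n,r)=(1,2,2)$.

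In that case write $X$ as $w^2=\prod_{j=1}^4(z-z_j)$, with $D$ the set of poles of $z$, so that $s_2=(\alpha+\beta z)(dz/w)^2$. The discriminant consists of the lines $\alpha+z_j\beta=0$ and $\beta=0$. We must show that the linear map $f$ of the previous proof preserves the last one.

The family $T$ now consists of isomorphisms. So locally on $B^\circ$ we have a flat isomorphism $H^1(C_b,\ZZ)\cong H^1(C'_{f(b)},\ZZ)$ sending $\lambda$ to $\lambda'$. It commutes with monodromy. This is clear on the constant summand, and on $\HH$ a flat rational map is determined by the image of the germ of $\lambda$, by (C1). Around $\alpha+z_j\beta=0$, the monodromy is a Dehn twist along a non-separating curve, which is non-trivial modulo $2$. Around $\beta=0$, each of the two zeros of $s_2$ makes a full turn about a point of $D$. The monodromy is then a product of squares of Dehn twists, which is trivial modulo $2$. So $f$ preserves the line $\beta=0$. \qed

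\begin{rmk}\label{sharp}
The inequality \eqref{adm} cannot be weakened to $\ell\ge g$ in Theorem \ref{thmI}. If $g=\ell=1$, the general $C_b$ is a disjoint union of $r$ copies of $X$, so isogenous elliptic curves give isogenous Jacobians.

In genus zero the theorem fails even for irreducible spectral curves with varying moduli. Take $r=4$ and the points $0,z_1,z_2,\infty$, with multiplicities $(3,1)$, $(2,2)$, $(2,2)$ and $(1,1,1,1)$. Then $\ell=0$. With $Q=z(z-z_1)(z-z_2)$, we have
$$
s_2=a\,dz^2/Q,\qquad s_3=0,\qquad s_4=c\,z\,dz^4/Q^2\qquad(a,c\in\CC).
$$
The general $C_b$ is the double cover $w^2=YQ$ of the parabola $Y^2+aY+cz=0$. It is connected of genus two. If $\pm\lambda_1,\pm\lambda_2$ are the roots and $z=u^2$, then
$$
(\lambda_1+\lambda_2)^2=\frac{4\,(2\sqrt c\,u-a)\,du^2}{(u^2-z_1)(u^2-z_2)} .
$$
This is the general spectral curve $C'$ of the admissible rank two type with the five points $\pm\sqrt{z_1},\pm\sqrt{z_2},\infty$. The correspondence $\lambda'=\lambda_1+\lambda_2$ induces a flat morphism of Hodge structures $H^1(C_b)\to H^1(C')$ sending $\lambda$ to a non-zero constant multiple of $\lambda'$. Differentiating in $a$ and $c$ shows that it is surjective. As $C'$ also has genus two, the Jacobians are isogenous, although the ranks and the numbers of points differ. This is an instance of the bigonal construction \cite{Pa}.
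\end{rmk}

\section{Codimension one computation}\label{codim}

It remains to prove Proposition \ref{cone}. Condition (C1) was checked in Section 3. For (C2), note that up to a constant
$$
\|\lambda\|^2=\int_X\sum_j|\lambda_j|^2 ,
$$
and the right side makes sense for every $b\in B$. Near $D$ the roots satisfy $y=O(|x|^{1/r})$, locally uniformly in $b$. So the integral is continuous in $b$, by dominated convergence. It is positive for $b\ne0$, and $t\in\CC^*$ multiplies it by $|t|^2$. Hence it is proper. Both conditions pass to the double cover in the minimal case.

Let $W$ be as in Proposition \ref{cone}(2). It is convenient to replace $W$ by the prime divisor of $\cU$ swept out by its translates. This changes neither the curves $C_b$ nor the spaces of forms $\{\omega_v:v\in\cU\}$. Each such space is the direct sum of $\{\omega_v:v\in B\}$ and $\pi^*H^0(K)$.

\begin{lem}\label{reducible}
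For general $b\in W$, the polynomial $F_b$ is squarefree. Either it is irreducible, or the spectral curve has an ordinary node over $X\setminus D$.
\end{lem}

\begin{proof}
If $r=2$, the reducible members of $B$ are the $y^2-\eta^2$ with $\eta\in H^0(K)$. They have codimension $2g-3+n$, which is at least two as $\fp$ is admissible and not exceptional.

So let $r\ge3$, and suppose that $W$ is a component of the locus of reducible polynomials. A general $b\in W$ lies on no other component, and it has $s_r\ne0$ because $\dim V_r\ge2$. Write $F_b=G_1G_2$ with monic factors of positive degree. Let $G_1^t$ be obtained by multiplying the roots of $G_1$ by $t\in\CC^*$. By \eqref{newton}, $G_1^tG_2$ lies in $\cU$, and hence in $W$. If $G_1$ were a repeated irreducible factor, this polynomial would have more distinct roots than $F_b$ for general $t$. So $F_b$ is squarefree.

Suppose that some roots $\eta_1$ of $G_1$ and $\eta_2$ of $G_2$ have a non-constant ratio. For general $x$ and $t=\eta_2(x)/\eta_1(x)$, the curve $G_1^tG_2=0$ has an ordinary node over $x$. This happens for infinitely many $t$. Thus the general $b$ lies in the closure of the constructible set of members of $W$ having a node outside $D$, and we are done.

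Otherwise all roots of the general $F_b$ are constant multiples of one another. Then $s_r$ has no simple zero outside $D$, since such a zero would make $F_b$ an Eisenstein polynomial. So $W=V_1\times\dots\times V_{r-1}\times W_r$ for a hypersurface $W_r\subset V_r$. For general $s\in W_r$ it follows that, locally on $X$,
\begin{equation}\label{prop}
V_i\subset\CC\,s^{i/r}\qquad(i<r).
\end{equation}
This excludes the special types that are not minimal, since they have $\dim V_i=2$ for some $i<r$. For a minimal type, \eqref{prop} with $i=2$ gives $W=\{\beta=0\}$, which was left out. If $\fp$ is not special, take $0\ne s_{r-1}\in V_{r-1}$. By \eqref{prop} it determines $s$ up to a scalar, so $\dim V_r=2$ and $g=0$. But then $s/s_{r-1}$, a constant multiple of $s^{1/r}$, is a non-zero holomorphic one-form on $\PP^1$. This is a contradiction.
\end{proof}

By Lemma \ref{forms}, for general $b\in W$ we have
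$$
T_bW\subset H^0(K_{C_b})\subset\cU .
$$
So there are two possibilities. Either all the $\omega_v$ are holomorphic and $C_b$ has genus $\dim\cU$, or $H^0(K_{C_b})=T_bW$ and the genus is $\dim\cU-1$.

\begin{lem}\label{residue}
In the second case, every $\omega_v$ with $v\in\cU\setminus T_bW$ has a non-zero residue, and there is a point $x$ as in Proposition \ref{cone}(3).
\end{lem}

\begin{proof}
If there is a node $(x,y)$ over $X\setminus D$, both statements follow from the residue computation preceding \eqref{node}. So assume that $F_b$ is irreducible. Comparing Euler characteristics shows that $\cL/\pi_*K_{C_b}$ has length one. Its support $x$ has the required properties: if $x\notin D$ and the spectral curve were smooth over $x$, then adjunction would give $\cL=\pi_*K_{C_b}$ there.

Dually, $\cA_b$ has colength one in $\pi_*\cO_{C_b}$. It is a subalgebra. Indeed, the structure constants of the basis \eqref{basis} depend polynomially on $b$; they are regular in $x$ for $b\in\cU^\circ$, and so for all $b$. It contains the local functions $x$ and $y$, because $\gamma_1=\gamma_2=1$.

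A subalgebra of colength one defines either a node or a cusp. That is, it consists of the functions taking equal values at two points, or of those whose differential vanishes at one point $\widetilde x$. For a node, $\cL$ is generated by $\pi_*K_{C_b}$ and a form with two simple poles, which proves the lemma.

Suppose that the general $b\in W$ gives a cusp. Then $dx=dy=0$ at $\widetilde x$, and $\widetilde x$ extends to a local section of the family of curves with the same property. If this section lies over $D$, then $y$ is divisible by $u^2$ in the family. Whether it does or not, \eqref{local} shows that $\omega_v$ vanishes at $\widetilde x$ for all $v\in T_bW$. So $\widetilde x$ is a base point of $K_{C_b}$. This is impossible, since $C_b$ is connected of genus $\dim\cU-1\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cone}]
Let $b\in W\cap B$ be general. Remove from $X$ small discs around $D$ and around the points where $F_b$ has a multiple root. Let $C_0\subset C_b$ be the preimage of what remains. For $b_1\in B^\circ$ near $b$, the surface $C_0$ embeds canonically in $C_{b_1}$. Cycles on $C_0$ are therefore invariant under the local monodromy. The periods of $\lambda$ over them are holomorphic near $b$, with differentials $v\mapsto\oint\omega_v$. If all these differentials vanish at $v$, then $\omega_v$ has no residues, so it is holomorphic by Lemma \ref{residue}. It is also exact, so $v=0$. Thus these periods include a system of coordinates.

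In the first of the two cases above, the cycles on $C_0$ span $H_1(C_{b_1},\QQ)$. The monodromy is trivial and all periods are holomorphic at $b$. By the Riemann bilinear relations the metric is bounded near $b$.

In the second case, the intersection form on the image of $H_1(C_0,\QQ)$ has rank $2\dim\cU-2$. A loop around a pole with non-zero residue lies in the radical of this form. Its class is non-zero, because its period is a non-constant function. So the monodromy fixes a hyperplane pointwise. As it has determinant one, it is unipotent. If $\omega_v$ has a pole on $C_b$, then $\|\nabla_v\lambda\|\to\infty$ as $b_1\to b$, by Fatou's lemma. This proves (2), (3), and condition (C3) along $W$.

Finally, let $\fp$ be minimal and consider the divisor $\tau=0$. After an affine change of $z$, we may choose a flat coordinate $x$ on $\widetilde X$ with $z=\wp(x)$. The curve $C_b$ is given by
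$$
F_0(y^\ep)+\tau^2\wp(x)=0,\qquad\lambda=y\,dx,
$$
modulo $(x,y)\mapsto(-x,-y)$ if $\ep=2$. For general $b$ its genus is $\dim\cU=\rho+1$. Fix a general $F_0$ and let $\tau$ be small.

Outside a small disc about $x=0$, the sheets are $y=y_j+O(\tau^2)$, where the $y_j$ are the roots of $F_0(y^\ep)$. They give $\rho$ disjoint one-holed tori in $C_b$. The corresponding periods are holomorphic in $(F_0,\tau)$, and they equal $y_j\oint dx$ at $\tau=0$.

Inside the disc put $x=\tau\xi$. The equation becomes $F_0(y^\ep)+\xi^{-2}+O(\tau^4)=0$. Setting $w=y^{\ep-1}/\xi$, the limit curve, modulo the involution if $\ep=2$, is
$$
w^2=-Y^{\ep-1}F_0(Y).
$$
It has genus one in all four cases. On it, $\lambda/\tau=y\,d\xi=d(y\xi)-dY/(\ep w)$. Choose two cycles generating its homology, away from $\xi=0,\infty$ and the branch points. They persist for small $\tau$, and their periods are $\tau$ times invertible holomorphic functions.

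We have found a symplectic basis of $2\rho+2$ cycles that are single valued in $(F_0,\tau)$. Their periods are holomorphic at $\tau=0$ and include a system of coordinates. Hence (C3) holds along $\tau=0$, and this divisor is not contained in $\Delta$.
\end{proof}

\end{document}
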